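\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{The optimal local condition for the equation\\
$\Delta u=8\pi-8\pi he^u$ on a compact Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h$ be a smooth function on a compact Riemann surface, positive somewhere.
We weaken the condition of Ding, Jost, Li and Wang under which
$$J(u)=\frac12\int_M|\nabla u|^2+8\pi\int_Mu-8\pi\log\int_Mhe^u$$
has a minimizer. In positive genus we find the necessary and sufficient
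condition under which the behavior of $h$ near the possible concentration
points forces a minimizer to exist. We also show that on every surface, and for
every integer $m\ge1$, there is a smooth positive $h$ for which
$\Delta u=8\pi m-8\pi he^u$ has no solution.
\end{abstract}

\section{Introduction and main results}

Throughout, $(M,ds^2)$ is a compact connected Riemann surface of area one with
Gauss curvature $K$, and $h$ is a smooth function with $\max h>0$. The problem
of deciding for which $h$ the equation
\begin{equation}\label{eq}
\Delta u=8\pi-8\pi he^u
\end{equation}
can be solved goes back to Kazdan and Warner [KW]. On the round sphere it is
Nirenberg's problem, and on a torus it describes a limit of two-vortex solutions
in Chern-Simons-Higgs theory. Up to additive constants, the solutions are the
critical points of
$$J(u)=J_h(u)=\frac12\int_M|\nabla u|^2+8\pi\int_Mu-8\pi\log\int_Mhe^u ,$$
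which is defined for those $u\in L^2_1(M)$ with $\int_Mhe^u>0$.

Define the Green function $G$ and its constant term $A$ by
$$\Delta G(\cdot,p)=8\pi-8\pi\delta_p,\qquad \int_MG(\cdot,p)=0,$$
$$G(x,p)=-4\log\dist(x,p)+A(p)+o(1).$$
On $\{h>0\}$ put
$$f=A+2\log h,\qquad \ell=\Delta\log h+8\pi-2K .$$
Let $f_*=\max f$, let $Z=\{f=f_*\}$, and let
$\Lambda=-8\pi-8\pi\log\pi-4\pi f_*$.

Ding, Jost, Li and Wang [DJLW] proved that for positive $h$ the minimum of $J$
is attained if
\begin{equation}\label{djlw}
\ell(p)>0\quad\mbox{for some }p\in Z .
\end{equation}
(Their inequality takes this form because $\nabla f(p)=0$.) Yang and Zhu [YZ]
extended the theorem to $h\ge0$, and Sun and Zhu [SZ] to functions that change
sign; see also [LX] and [Z]. An inequality of the same kind is the hypothesis
in the recent work [SZh] on Toda systems.

When $\ell(p)=0$, a global quantity introduced by Chang, Chen and Lin [CCL]
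comes into play. For $p\in Z$ take a holomorphic coordinate $z$ centered at $p$
with $ds^2=|dz|^2$ at $p$, and set
$$D(p)=\lim_{r\to0}\Big(\frac1{h(p)}\int_{M\setminus\{|z|<r\}}
he^{G(\cdot,p)-A(p)}-\frac{\pi}{r^2}\Big).$$
For the Dirichlet problem in a planar domain with $\log h$ subharmonic, a
minimizer exists exactly when the analogue of $D$ is positive at a maximum
point ([CCL], [BL]). For two vortices on a flat torus, $D$ was used by Chen, Lin
and Wang [CLW], and Lin and Yan [LY] proved that $D(p)>0$ gives a minimizer. On a
general surface it appears in the expansions of Esposito and Figueroa [EF].

We shall see that a third quantity is needed. For $p\in Z$ let
$$\kappa(p)=\lim_{r\to0}\ \sup_{\dist(x,p)<r}\ \ell^+(x)\log\frac1{f_*-f(x)},
\qquad \Theta(p)=D(p)+\frac\pi4\kappa(p),$$
where $\ell^+=\max\{\ell,0\}$ and $0\cdot\infty=0$. If $\ell(p)>0$, then
$D(p)=\kappa(p)=+\infty$. If $\ell(p)<0$, then $D(p)=-\infty$ and
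$\kappa(p)=0$. If $\ell(p)=0$, then $D(p)$ is finite and
$\kappa(p)\in[0,+\infty]$. The statements about $D$ are proved in
Lemma~\ref{expansion}.

\begin{theorem}\label{A}
Let $h$ be smooth and positive somewhere.

$(i)$ If $\Theta(p)>0$ for some $p\in Z$, then $\inf J<\Lambda$, the infimum is
attained, and \eqref{eq} has a smooth solution.

$(ii)$ If $\Theta(p)<0$ for all $p\in Z$, then there is a constant $C$ such
that $J(u)>\Lambda$ whenever $\|\nabla u\|_2>C$.
\end{theorem}

Part $(i)$ contains the criteria \eqref{djlw} and $D(p)>0$. It also gives
minimizers when $\ell(p)=0$ and $D(p)$ is arbitrarily negative (Section~5).
Part $(ii)$ shows that the threshold is exact: when $\Theta<0$, no blowing up
sequence of test functions can get below $\Lambda$.

Condition \eqref{djlw} involves only the values of $h$ near $Z$. Our second
theorem identifies the weakest condition with this property. We call a smooth
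function $\tilde h$ a {\it modification} of $h$ if $\tilde h=h$ in a
neighborhood of $Z$ and the set of maximum points of $A+2\log\tilde h$ is
again $Z$.

\begin{theorem}\label{B}
Let $M$ have positive genus. Then $J_{\tilde h}$ attains its minimum for every
modification $\tilde h$ of $h$ if and only if
\begin{equation}\label{opt}
\kappa(p)=+\infty\quad\mbox{for some }p\in Z .
\end{equation}
If \eqref{opt} fails, there is a positive modification without a minimizer,
and there is also a modification with a minimizer.
\end{theorem}

\begin{remark}\rm
Condition \eqref{opt} is strictly weaker than \eqref{djlw}. The two agree if
$f_*-f\ge c\dist(\cdot,Z)^N$ near $Z$ for some $c,N>0$, for instance if the
maxima are nondegenerate or the data are real analytic. Indeed, $\ell\le0$ on
$Z$ then gives $\ell^+\le C(f_*-f)^{1/N}$, and so $\kappa=0$. The sphere is
left out because there a minimizer exists only when $f$ is constant
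(see [SZ]).
\end{remark}

One might still hope that in positive genus \eqref{eq} has a solution, not
necessarily minimizing, for every positive $h$. This is true of the equation
\begin{equation}\label{rho}
\Delta u=\rho-\rho he^u
\end{equation}
for all $\rho>0$ outside $8\pi\mathbb N$, by the work of Chen and Lin [CL2],
and Djadli [Dj] proved the same in every genus. At $\rho\in8\pi\mathbb N$, the
counterexamples known to us in positive genus are for equations with singular
sources on special tori ([CLW], [LW], [CKL]). We show that there are smooth
positive counterexamples on every surface and at every critical value.

\begin{theorem}\label{Cthm}
Let $h$ be smooth and positive, let $m\ge1$ be an integer, and let $p\in M$.
Assume one of the following:

$(a)$ $\Delta\log h(p)+8\pi m-2K(p)<0$;

$(b)$ $m=1$, $\ell(p)=0$, and $p$ is a nondegenerate local maximum of $f$.

\noindent Then there is a smooth function $\tilde h$, with $0<\tilde h\le h$
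and $\tilde h=h$ near $p$, for which $\Delta u=8\pi m-8\pi\tilde he^u$ has no
solution.
\end{theorem}

\begin{corollary}\label{cor}
Let $M$ be any compact Riemann surface.

$(i)$ Suppose that $Z$ consists of one nondegenerate maximum point $p$. Then
\eqref{eq} is solvable for every modification of $h$ if and only if
$\ell(p)>0$.

$(ii)$ Let $\rho>0$. Then \eqref{rho} is solvable for every smooth positive $h$
if and only if $\rho\notin8\pi\mathbb N$.
\end{corollary}

Two questions are left open. Theorem~\ref{A} says nothing when
$\max_Z\Theta=0$. When $\Theta<0$, the existence of a minimizer for an
individual $h$ is a global matter, and the explicit condition that we give for
it (Theorem~\ref{explicit}) is only a sufficient one.

The level $\Lambda$ and the plan of comparing it with test functions come from
[DJLW]. We replace their glued test functions by a function of $G$ whose energy
can be computed exactly. In Section~2 we show that no concentrating sequence
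does appreciably better than this family. The argument normalizes the center of
mass, in the manner of Chang and Yang [CY], and uses an inequality of Chang and
Gui [CG]. In Section~3 we expand the energy and let the center of the test
function leave $Z$, which is how $\kappa$ arises. The proof of
Theorem~\ref{Cthm} in Section~4 rests on identities of Kazdan-Warner type. That
the sign of $\Delta\log h+8\pi m-2K$ governs the excess mass of a bubble was
discovered by Chen and Lin [CL1]; we prove the version of this fact that we
need.

\section{The lower bound}

We write $a\asymp b$ if $C^{-1}b\le a\le Cb$. In a holomorphic coordinate $z$,
let $d^2z$, $\nabla_0$ and $\Delta_0$ be the Euclidean area element, gradient
and Laplacian, and write
$$ds^2=e^{2\sigma}|dz|^2,\qquad \hat h=he^{2\sigma},\qquad
G(z,z')=-4\log|z-z'|+H(z,z').$$
The function $H$ is smooth and symmetric, and $A(z)=H(z,z)+4\sigma(z)$. With
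$\nabla_1$ denoting the Euclidean gradient in the first variable,
\begin{equation}\label{loc}
\begin{array}{ll}
f=2\log\hat h+H(z,z),\quad&
\frac12\nabla_0 f=\nabla_0\log\hat h+\nabla_1H(z,z),\\[4pt]
\Delta_0H(\cdot,z')=8\pi e^{2\sigma},&
\Delta_0\log\hat h=e^{2\sigma}(\Delta\log h-2K).
\end{array}
\end{equation}

We use three known inequalities. The first is the Moser-Trudinger inequality
([DJLW], Theorem 1.1),
\begin{equation}\label{MT}
\log\int_Me^u\le\frac1{16\pi}\int_M|\nabla u|^2+\int_Mu+C .
\end{equation}
The second ([CLi], Theorem 2.1) says that if two fixed sets at positive
distance each carry at least a fixed positive fraction of $\int_Me^u$, then
$\frac1{16\pi}$ may be replaced in \eqref{MT} by any number larger than
$\frac1{32\pi}$. The third is due to Chang and Gui [CG]. Let $\tau$ be the area
measure of $S^2$ normalized to mass one, and let $\xi\in S^2\subset\mathbb R^3$
be the position vector. For $w\in L^2_1(S^2)$ put
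${\bf c}=\int\xi e^wd\tau/\int e^wd\tau$. Then
\begin{equation}\label{CG}
\log\int e^wd\tau\le\frac1{24\pi}\|\nabla w\|_2^2+\int w\,d\tau
-\frac12\log(1-|{\bf c}|^2),
\end{equation}
where $\|\nabla w\|_2^2$ is the usual conformally invariant Dirichlet integral.

For $x\in M$ and $\e>0$ we define
$$\varrho_x=e^{(A(x)-G(\cdot,x))/2},\qquad U_{x,\e}=-2\log(\e+\varrho_x).$$
In a coordinate containing $x$ we have
\begin{equation}\label{varrho}
\varrho_x(z)=e^{2\sigma(x)}|z-x|^2e^{(H(x,x)-H(z,x))/2},
\end{equation}
so both functions are smooth on $M$. Put $\varphi(s)=\log(1+s)-\frac s{1+s}$.
Whenever the first integral below is positive, set
$$\Phi(x,\e)=\frac{A(x)}2+\log\int_M\frac{\e h}{\pi(\e+\varrho_x)^2}
+\int_M\varphi\Big(\frac{\e}{\varrho_x}\Big).$$

\begin{lemma}\label{energy}
We have $J(U_{x,\e})=\Lambda-8\pi\big(\Phi(x,\e)-\frac12f_*\big)$. If $x\to p$
with $h(p)>0$ and $\e\to0$, then
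$J(U_{x,\e})\to\Lambda+4\pi(f_*-f(p))$.
\end{lemma}

Proof: Write $\varrho=\varrho_x$ and $U=U_{x,\e}$. We have
$\Delta\log\varrho=4\pi\delta_x-4\pi$ and $\int_M\log\varrho=A(x)/2$. Since
$s\varphi'(s)=s^2/(1+s)^2$ and $\varphi(0)=0$,
$$\int_M|\nabla U|^2=4\int_M\nabla\big(\varphi(\varrho/\e)\big)\cdot
\nabla\log\varrho=16\pi\int_M\varphi(\varrho/\e).$$
The identity
$\varphi(\varrho/\e)+U=-1-\log\e-\log\varrho-\varphi(\e/\varrho)$ now gives the
first statement. For the second, note that by \eqref{varrho} we have
$\e\int_Mhe^U\to\pi h(p)$ and $\int_M\varphi(\e/\varrho)\to0$.
\qed

The next proposition is the main step. Its error term is $o(\e_k)$, which is
small enough to detect $D$ and $\kappa$.

\begin{proposition}\label{reduction}
Suppose that $J(u_k)\le\Lambda$ and $\|\nabla u_k\|_2\to\infty$. Then, along a
subsequence, there are $x_k\to p\in Z$ and $\e_k\to0$ such that
$$J(u_k)\ge J(U_{x_k,\e_k})-o(\e_k).$$
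\end{proposition}

Proof: We omit the index $k$ and pass to subsequences freely.

{\it Step 1: the choice of $x$ and $\e$.} Normalize $\int_Me^u=1$. Then
$$\frac1{16\pi}\int_M|\nabla u|^2+\int_Mu\le\frac\Lambda{8\pi}
+\log\int_Mhe^u\le C .$$
By \eqref{MT}, $\int_Mhe^u\ge c>0$. If the weak limit of the measures $e^u$ had
two points in its support, the improved form of \eqref{MT} would bound
$\|\nabla u\|_2$. Hence $e^u\to\delta_p$ for some $p$, and $h(p)>0$.

Take a coordinate $z$ centered at $p$. After a change $z\mapsto z+cz^2$ and a
dilation, we may assume that $\nabla_1H(0,0)=0$, and that $z$ is defined and
$h>0$ on $\{|z|<2\}$. Let $B=\{|z|<2^{-N}\}$, where $N$ is an absolute constant
to be fixed in Step~2. For $x\in\C$ and $\lambda>0$, identify
$\C\cup\{\infty\}$ with $S^2$ by letting $\xi(z)$ be the inverse stereographic
projection of $(z-x)/\lambda$. Then
$$d\tau=\frac{\lambda^2\,d^2z}{\pi(\lambda^2+|z-x|^2)^2}.$$
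By Hersch's lemma [He], a conformal map of $S^2$ moves the center of mass of any
nonzero finite measure without atoms to the origin. Composing this map with a
rotation, we can choose $x$ and $\lambda$ so that
\begin{equation}\label{center}
\int_B\xi\,e^u\,d^2z=0 .
\end{equation}
We have $x\to0$ and $\lambda\to0$. Otherwise the maps $\xi$ would be uniformly
Lipschitz near $0$, and \eqref{center} would contradict $e^u\to\delta_p$.

Put $\e=e^{2\sigma(x)}\lambda^2$, $\varrho=\varrho_x$ and $U=U_{x,\e}$. Let
$\mu$ and $\nu$ be the signed measures of total mass one with densities
$$1-\frac{\Delta U}{8\pi}=\frac{\e}{(\e+\varrho)^2}
\Big(\e+\varrho+\frac{|\nabla\varrho|^2}{4\pi\varrho}\Big)
\qquad\mbox{and}\qquad\frac{he^U}{\int_Mhe^U}.$$
Let $w=u-U+\mbox{const}$, where the constant is fixed in Step~2, and let
$E=\|\nabla w\|_2$. Integration by parts gives
\begin{equation}\label{split}
\frac{J(u)-J(U)}{8\pi}=\frac{E^2}{16\pi}+\int_Mw\,d\mu-\log\int_Me^wd\nu .
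\end{equation}

Set $d=\min\{|z-x|,1\}$ and $\omega=|x|d+d^2$. Then
$$\|\omega\|_{L^{3/2}(\tau)}\le C(|x|\lambda+\lambda^{4/3})=o(\lambda).$$
Since $\nabla_1H(x,x)=O(|x|)$, formula \eqref{varrho} shows that on $B$
$$\varrho=e^{2\sigma(x)}|z-x|^2(1+O(\omega)),\qquad
|\nabla_0\varrho|^2/\varrho=4e^{2\sigma(x)}(1+O(\omega)).$$
Consequently, on $B$,
\begin{equation}\label{dens}
\frac\e\pi e^{2\sigma(x)}e^U\,d^2z=(1+O(\omega))\,d\tau,\qquad
d\mu=(1+O(\omega+\lambda^2))\,d\tau .
\end{equation}
On $M\setminus B$ we have $\e e^U\asymp\lambda^2$, and the densities of $\mu$
and $\nu$ are $O(\lambda^2)$.

{\it Step 2: transplanting $w$ to the sphere.} One of the annuli
$\Omega=\{2^{-j}<|z|<2^{1-j}\}$, $1\le j\le N$, satisfies
$\int_\Omega|\nabla w|^2\le E^2/N$. Let $w_\Omega$ be the Euclidean mean of $w$
on $\Omega$. Let $0\le\chi\le1$ be a cutoff function which equals $1$ for
$|z|\le2^{-j}$, vanishes for $|z|\ge2^{1-j}$, and has
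$|\nabla_0\chi|\le C2^j$. Define
$$\hat w=\chi w+(1-\chi)w_\Omega\quad\mbox{on }\C .$$
By Poincar\'e's inequality on $\Omega$, we have
$\|\nabla\hat w\|_2^2\le(1+C_0/N)E^2$ with an absolute constant $C_0$. We fix
$N\ge4C_0$, and we choose the constant in $w$ so that $\int\hat w\,d\tau=0$.
Then \eqref{CG} gives
\begin{equation}\label{CG2}
\log\int e^{\hat w}d\tau\le\frac{5E^2}{96\pi}-\frac12\log(1-|{\bf c}|^2),
\end{equation}
where ${\bf c}$ is the center of mass of $e^{\hat w}d\tau$. We have $\hat w=w$
on $B$ and $d\ge c$ off $B$. So \eqref{center} and \eqref{dens} imply
\begin{equation}\label{cm}
|{\bf c}|\le C\int\omega\,e^{\hat w}d\tau\Big/\int e^{\hat w}d\tau .
\end{equation}

The function $\hat w$ equals $w_\Omega$ on a set of $\tau$-measure at least
$c\lambda^2$. We apply the Sobolev and Moser-Trudinger inequalities to $\hat w$
on $S^2$ and to $w-w_\Omega$ on $M$. For $1\le q<\infty$ they give
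\begin{align}
\int|\hat w|^qd\tau+\lambda^2\int_M|w|^q&\le C_qE^q,\label{Lq}\\
\int e^{q|\hat w|}d\tau+\lambda^2\int_Me^{q|w|}&\le C_q
\quad\mbox{if }E\le1.\label{expq}
\end{align}
Suppose that a signed measure $\alpha$ on $M$ satisfies
$d\alpha=(1+O(\omega)+o(\lambda))d\tau$ on $B$ and has density $O(\lambda^2)$
off $B$. By H\"older's inequality, for any continuous function $P$,
\begin{equation}\label{comp}
\Big|\int_MP(w)\,d\alpha-\int P(\hat w)\,d\tau\Big|\le
o(\lambda)\Big(\int|P(\hat w)|^3d\tau+\lambda^2\int_M|P(w)|^3\Big)^{1/3}.
\end{equation}
Taking $\alpha=\mu$ and $P(w)=w$, we get
\begin{equation}\label{lin}
\Big|\int_Mw\,d\mu\Big|\le o(\lambda)E .
\end{equation}

{\it Step 3: $p\in Z$ and $E\to0$.} Let $S=\frac\e\pi\int_Me^{U+w}$, and recall
that $e^{U+w}$ is a multiple of $e^u$ and so concentrates at $p$. We have
$e^{\hat w}\le\chi e^w+e^{w_\Omega}$, and $e^{w_\Omega}\le C\int_\Omega e^w$ by
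Jensen's inequality. Hence
$$\int_{\C\setminus B}e^{\hat w}d\tau\le C\lambda^2\int_{M\setminus B}e^w
\le C\e\int_{M\setminus B}e^{U+w}=o(S).$$
By \eqref{dens}, it follows that $\int e^{\hat w}d\tau=(1+o(1))S$ and
$\int\omega e^{\hat w}d\tau=o(S)$. Thus ${\bf c}\to0$ by \eqref{cm}. Since
$\e\int_Mhe^U\to\pi h(p)$, we also have $\int_Me^wd\nu=(1+o(1))S$. Now
\eqref{split}, \eqref{CG2} and \eqref{lin} give
$$\frac{J(u)-J(U)}{8\pi}\ge\frac{E^2}{96\pi}-o(1)E-o(1).$$
By Lemma~\ref{energy}, the left side is at most $\frac12(f(p)-f_*)+o(1)$.
Therefore $p\in Z$ and $E\to0$.

{\it Step 4: the error term.} Since $\nabla f(p)=0$ and $\nabla_1H(0,0)=0$,
\eqref{loc} gives $\nabla_0\hat h(0)=0$. Hence
$\hat h(z)=\hat h(x)(1+O(\omega))$ on $B$. Using \eqref{dens}, we obtain first
$\e\int_Mhe^U=\pi h(x)(1+o(\lambda))$, and then
$d\nu=(1+O(\omega)+o(\lambda))d\tau$ on $B$.

We apply \eqref{comp} with $\alpha=\nu$ and $P(w)=e^w-1$. Since
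$|P(w)|\le|w|e^{|w|}$, the estimates \eqref{Lq} and \eqref{expq} yield
$$\int_Me^wd\nu\le\int e^{\hat w}d\tau+o(\lambda)E .$$
Moreover $\int e^{\hat w}d\tau\ge1$ by Jensen's inequality, and
$|{\bf c}|=o(\lambda)$ by \eqref{cm}, \eqref{expq} and H\"older's inequality.
Inserting these facts, \eqref{CG2} and \eqref{lin} into \eqref{split}, we find
$$\frac{J(u)-J(U)}{8\pi}\ge\frac{E^2}{96\pi}-o(\lambda)E-o(\lambda^2)
\ge-o(\lambda^2).$$
Since $\e\asymp\lambda^2$, the proposition is proved.
\qed

As a consequence we recover the compactness criterion of [DJLW] and [SZ].

\begin{lemma}\label{attain}
We have $\inf J\le\Lambda$. The infimum is attained if and only if
$J(u)\le\Lambda$ for some $u$.
\end{lemma}

Proof: The inequality follows from Lemma~\ref{energy}, and the case
$\inf J=\Lambda$ is then clear. Suppose that $\inf J<\Lambda$, and take a
minimizing sequence $u_k$ with mean zero. By Proposition~\ref{reduction} and
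Lemma~\ref{energy}, it is bounded in $L^2_1(M)$. Along a weakly convergent
subsequence, $e^{u_k}$ converges in $L^1$ by \eqref{MT}. Also
$\int_Mhe^{u_k}\ge e^{-\Lambda/8\pi}$ for large $k$. So the weak limit is a
minimizer.
\qed

After the addition of a constant, a minimizer solves \eqref{eq}, and it is
smooth by elliptic regularity.

\section{Existence theorems}

Lemmas~\ref{energy} and \ref{attain} immediately give the following explicit
criterion.

\begin{theorem}\label{explicit}
If $\Phi(x,\e)\ge\frac12f_*$ for some $x\in M$ and $\e>0$, then $J$ attains its
minimum.
\end{theorem}

If $\int_Mh>0$, then $\Phi(x,\e)\to\log\int_Mh-1-\log\pi$ as $\e\to\infty$. So
this criterion contains Theorem 3.1 of [DJLW]. Theorem~\ref{A}$(i)$ comes from
the opposite limit.

\begin{lemma}\label{expansion}
Let $L=\ell+\frac14|\nabla f|^2$. There is a continuous function $\Gamma$ on
$\{h>0\}$ such that, locally uniformly in $x$ as $\e\to0$,
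$$\Phi(x,\e)=\frac{f(x)}2+\e\Big(\frac{L(x)}4\log\frac1\e+\Gamma(x)+o(1)\Big).$$
For $p\in Z$ we have $D(p)=\pi\Gamma(p)$ if $\ell(p)=0$, and $D(p)=\pm\infty$
if $\pm\ell(p)>0$.
\end{lemma}

Proof: Use coordinates $z$ centered at $x$ with $\sigma(0)=0$, which locally
depend smoothly on $x$. Put $H_0=H(\cdot,0)-A(x)$ and $\varrho=\varrho_x$. Then
$\zeta=ze^{-H_0/4}$ is a smooth coordinate tangent to $z$ at $0$, and
$\varrho=|\zeta|^2$. Let $dv$ be the area element of $M$. Averaging over the
circles $|\zeta|^2=t$, we see that the images of $dv/\pi$ and
$h\,dv/(\pi h(x))$ under $\varrho$ have densities $1+O(t)$ and
$1+\beta(x)t+O(t^2)$ on an interval $(0,t_0)$. These densities depend
continuously on $x$. Hence
\begin{equation}\label{tail}
\int_{\{\varrho>t\}}\frac h{\pi h(x)\varrho^2}
=\frac1t+\beta(x)\log\frac1t+\gamma(x)+O(t)
\end{equation}
with $\beta$ and $\gamma$ continuous. We have
$$\int_0^{t_0}\frac{\e(1+\beta t)}{(\e+t)^2}\,dt
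=1+\e\Big(\beta\log\frac{t_0}\e-\beta-\frac1{t_0}\Big)+O(\e^2),
\qquad\int_0^\infty\varphi(1/t)\,dt=1 .$$
Treating the remaining terms by dominated convergence, we get
$$\int_M\frac{\e h}{\pi h(x)(\e+\varrho)^2}
=1+\e\Big(\beta\log\frac1\e+\gamma-\beta+o(1)\Big),\qquad
\int_M\varphi(\e/\varrho)=\pi\e+o(\e).$$
This is the asserted expansion, with $\beta$ in place of $L/4$ and with
$\Gamma=\gamma-\beta+\pi$.

It remains to identify the coefficients. Write
$$\frac{h\,dv}{h(x)\varrho^2}=\frac{e^F}{|z|^4}\,d^2z .$$
By \eqref{loc}, $F(0)=0$, $\nabla_0F(0)=\frac12\nabla f(x)$ and
$\Delta_0F(0)=\ell(x)$. So the mean of $e^F$ on $|z|=r$ is
$1+\frac14L(x)r^2+O(r^4)$, and
\begin{equation}\label{tail2}
\int_{M\setminus\{|z|<\sqrt t\}}\frac h{h(x)\varrho^2}
=\frac\pi t+\frac\pi4L(x)\log\frac1t+O(1).
\end{equation}
This proves the last statement of the lemma.

In polar coordinates, $H_0=b(\theta)r+c(\theta)r^2+O(r^3)$, where $b$ has mean
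$0$ and $c$ has mean $\frac14\Delta_0H_0(0)=2\pi$. The curve $\{\varrho=t\}$ is
a graph $r=R(\theta)$ with $R=\sqrt t\,(1+\frac14b\sqrt t+O(t))$. Therefore
$$R^{-2}=t^{-1}e^{-H_0/2}=t^{-1}-\tfrac12b\,t^{-1/2}-\tfrac12c+O(\sqrt t).$$
It follows that $\pi$ times the integral in \eqref{tail}, minus the integral in
\eqref{tail2}, equals
$$\int_0^{2\pi}\!\!\int_{R(\theta)}^{\sqrt t}\frac{e^F}{r^3}\,dr\,d\theta
=-\pi^2+O\big(|\nabla f(x)|+\sqrt t\,\big).$$
Hence $\beta=L/4$. If $x=p\in Z$ and $\ell(p)=0$, we also get
$D(p)=\pi\gamma(p)+\pi^2=\pi\Gamma(p)$.
\qed

{\it Proof of Theorem \ref{A}}: Put $\delta=f_*-f$.

$(i)$ By Lemmas~\ref{energy} and \ref{attain}, it suffices to find $x$ and $\e$
with $\Phi(x,\e)>\frac12f_*$. If $\ell>0$ at some point of $Z$, we take that
point and a small $\e$. So assume that $\ell\le0$ on $Z$. Then $\Theta(p)>0$
forces $\ell(p)=0$. If $\kappa(p)=0$, then $\Gamma(p)>0$, and we take $x=p$.

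If $\kappa(p)>0$, choose $x_k\to p$ with $\ell(x_k)>0$ and
$\ell(x_k)\log(1/\delta(x_k))\to\kappa(p)$. Then $\delta(x_k)>0$, and we take
$\e_k=N\delta(x_k)$ with $N$ fixed. Since $L\ge\ell$ and $\ell(x_k)\to0$,
Lemma~\ref{expansion} gives
$$\liminf_{k\to\infty}\frac{\Phi(x_k,\e_k)-\frac12f_*}{\e_k}
\ge-\frac1{2N}+\frac{\kappa(p)}4+\Gamma(p)=\frac{\Theta(p)}\pi-\frac1{2N}.$$
This is positive when $N$ is large.

$(ii)$ Suppose that the statement fails. By Proposition~\ref{reduction} and
Lemma~\ref{energy}, there are $x=x_k\to p\in Z$ and $\e=\e_k\to0$ with
$\Phi(x,\e)-\frac12f_*\ge-o(\e)$. The function $\delta$ is smooth and
nonnegative near $Z$, so $|\nabla f|^2\le C\delta$ there. Thus
Lemma~\ref{expansion} implies
$$-o(1)\le\frac14\Big(\ell(x)\log\frac1\e-\frac{\delta(x)}\e\Big)+\Gamma(p).$$
This is impossible if $\ell(p)<0$, and $\ell(p)>0$ is excluded by
$\Theta(p)<0$. So $\ell(p)=0$ and $\kappa(p)<\infty$. If $\ell(x)\le0$, the
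expression in parentheses is at most $0$. If $0<\ell(x)\le1$, then
$\delta(x)>0$ for large $k$, and
$$\ell\log\frac1\e-\frac\delta\e
=\ell\log\frac1\delta+\Big(\ell\log\frac\delta\e-\frac\delta\e\Big)
\le\ell\log\frac1\delta .$$
In the limit we obtain $0\le\frac14\kappa(p)+\Gamma(p)=\Theta(p)/\pi$, a
contradiction.
\qed

The genus enters through a classical formula. Okikiolu [O] used it together
with the theorem of [DJLW] to prove her negative mass theorem. We include the
short proof.

\begin{lemma}\label{bergman}
If $M$ has positive genus, then $\Delta f<2\ell$ on $\{h>0\}$.
\end{lemma}

Proof: Let $\phi_j\,dz$ be a basis of the holomorphic $1$-forms, orthonormal for
the product $\int\phi\bar\psi\,d^2z$. Fix $z'$. The form
$\partial_z\partial_{\bar z'}G\,dz$ is holomorphic for $z\ne z'$, and it extends
across $z'$ as $\partial_z\partial_{\bar z'}H\,dz$. In the sense of
distributions,
$\partial_z\partial_{\bar z'}G=2\pi\delta_{z'}+\partial_z\partial_{\bar z'}H$.
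By Stokes' theorem, the left side is orthogonal to all holomorphic forms. Hence
$\partial_z\partial_{\bar z'}H=-2\pi\sum\phi_j(z)\overline{\phi_j(z')}$, and
\eqref{loc} gives
$$\Delta f=2\ell-16\pi e^{-2\sigma}\sum|\phi_j|^2 .$$
In positive genus the $\phi_j$ have no common zero.
\qed

{\it Proof of Theorem \ref{B}}: A modification changes none of $Z$, $\Lambda$
and $\kappa$. If \eqref{opt} holds, then $\Theta(p)=+\infty$ for every
modification, and Theorem~\ref{A}$(i)$ applies.

Suppose that \eqref{opt} fails. Then $\ell\le0$ on $Z$. Also $\kappa$ is bounded
on $Z$, since it is finite and upper semicontinuous. By Lemma~\ref{bergman},
$\Delta f<0$ on $Z$. So $Z$ lies locally in a smooth curve
$\{\partial f/\partial x_i=0\}$, and $Z$ has measure zero.

We first construct a modification without a minimizer. Replace $h$ by
$\chi h+(1-\chi)c$, where $\chi$ is a cutoff function supported in $\{h>0\}$ and
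equal to $1$ near $Z$, and $c>0$ is small. This is a positive modification, so
we may assume that $h>0$. Choose smooth functions $0<\chi_k\le1$, each equal to
$1$ near $Z$, which decrease to $0$ on $M\setminus Z$. The functions
$h_k=\chi_kh$ are modifications of $h$. On the compact set
$Z_0=Z\cap\{\ell=0\}$, the corresponding quantities
$$D_k(p)=D(p)-\frac1{h(p)}\int_M(1-\chi_k)\,h\,\varrho_p^{-2}$$
are continuous by Lemma~\ref{expansion}. They decrease to $-\infty$, because
$\varrho_p^{-2}$ is not integrable and $Z$ has measure zero. By Dini's theorem
the convergence is uniform. So some $h_{k_0}$ has $\Theta<0$ on all of $Z$.

Assume that $J_{h_k}$ has a minimizer $u_k$, with mean zero, for infinitely many
$k\ge k_0$. Then $J_{h_{k_0}}(u_k)\le J_{h_k}(u_k)\le\Lambda$. By
Theorem~\ref{A}$(ii)$, $u_k$ is bounded in $L^2_1(M)$. Hence
$\int_Mh_ke^{u_k}\le\|h_k\|_2\|e^{u_k}\|_2\to0$, and $J_{h_k}(u_k)\to+\infty$.
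This contradiction shows that $J_{h_k}$ has no minimizer for large $k$.

To construct a modification with a minimizer, let $\chi$ now be a cutoff
function supported in $M\setminus Z$ and equal to $1$ on some disc. Put
$$h^s=(1-s\chi)h+s\chi\,e^{(f_*-A)/2}.$$
For $s=1$, the function $A+2\log h^s$ has maximum $f_*$ and is constant on the
disc. By Lemma~\ref{bergman}, $h^1$ satisfies \eqref{djlw}, so
$J_{h^1}(u)<\Lambda$ for some $u$. For $s<1$ close to $1$, $h^s$ is a
modification of $h$ and still $J_{h^s}(u)<\Lambda$. Lemma~\ref{attain} completes
the proof.
\qed

\section{Nonexistence theorems}

In this section we prove Theorem~\ref{Cthm}. Fix a holomorphic coordinate $z$
centered at $p$. Choose a Morse function $\psi$ such that $\psi=|z|^2$ near $p$,
$\psi>0$ on $M\setminus\{p\}$, and $\Delta\psi<0$ at every other critical point.
To obtain one, start from a Morse function with a single local minimum. Compose
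it with a diffeomorphism so that it equals $|z|^2$ near $p$ and, in holomorphic
coordinates $x_1+ix_2$ at the other critical points, equals a constant plus
$x_1^2-2x_2^2$ or $-x_1^2-x_2^2$.

Let $\eta$ be a smooth convex function with $\eta=0$ on $(-\infty,1]$,
$\eta'>0$ on $(1,\infty)$ and $\eta'=1$ on $[2,\infty)$. Set
$$\Psi=\eta(t\psi),\qquad h_t=he^{-\Psi}.$$
We claim that $\tilde h=h_t$ has the required property for all large $t$.
Suppose on the contrary that $u=u_t$ solves $\Delta u=8\pi m-8\pi h_te^u$ along
a sequence $t\to\infty$. We pass to subsequences freely, and all constants are
independent of $t$. The idea is that the total mass of such a solution must
fall slightly short of an integer.

Let $d\mu=h_te^u\,dv$ and $T=\exp\int_Mu$. Then $\mu(M)=m$, and
$$u=\log T+\int_MG(\cdot,x')\,d\mu(x').$$
Since $G$ is bounded below,
\begin{equation}\label{below}
d\mu\ge cT\,h_t\,dv,\qquad\mbox{and so}\qquad
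m\ge\mu\{|z|<t^{-1/2}\}\ge cT/t .
\end{equation}
We call a quantity {\it negligible}, and denote it by $\NN$, if it is
$O(Tt^{-k})$ for every $k$. By \eqref{below}, negligible quantities tend to
zero.

For a smooth vector field $X$, the identity
$\int_M\operatorname{div}(h_te^uX)=0$ and the symmetry of $G$ give
\begin{equation}\label{poh}
\int_M(\operatorname{div}X+X\log h_t)\,d\mu
+\frac12\iint(X_x+X_{x'})G(x,x')\,d\mu\,d\mu=0 .
\end{equation}
In a coordinate, with $X$ regarded as a complex function, the kernel equals
$$-4\re\frac{X(z)-X(z')}{z-z'}+(X_z+X_{z'})H(z,z').$$
In particular it is bounded by $C\|X\|_{C^1}$. Taking $X=\nabla\psi$, we get
$t\int\eta'(t\psi)|\nabla\psi|^2d\mu\le C$. If $\Sigma$ denotes the set of
critical points of $\psi$, it follows that for large $R$
\begin{equation}\label{tight}
\mu\{\dist(\cdot,\Sigma)>Rt^{-1/2}\}\le C/R^2 .
\end{equation}

At each point of $\Sigma$ take a holomorphic coordinate $z$ centered there. Put
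$y=\sqrt t\,z$ and write $d\mu=e^vd^2y$. Then $-\Delta_yv=8\pi e^v+g_t$, where
$g_t$ is bounded in $C^1$ on compact sets. We use the following theorems of
Brezis and Merle ([BM], Theorem 3) and Y.~Y. Li ([Li], Theorem 0.3). They are
usually stated for $-\Delta v=Ve^v$, to which our equation reduces when a
solution of $-\Delta_yv_0=g_t$ is subtracted from $v$.

\begin{lemma}\label{blow}
Along a subsequence, one of the following holds. Either $v$ is locally uniformly
bounded on $\C$, or there is a finite, possibly empty, set $S$ such that
$v\to-\infty$ locally uniformly off $S$ and $e^v$ converges locally to a sum of
point masses at the points of $S$.

In the second case, let $B$ be a closed disc centered at $y_0\in S$ which
contains no other point of $S$. If the oscillation of $v$ on $\partial B$ is
bounded, then $\int_Be^v\to1$, and there are $y_t\to y_0$ and $\e\to0$ such that
\begin{equation}\label{li}
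e^v\asymp\frac{\e}{(\e+|y-y_t|^2)^2}\quad\mbox{on }B .
\end{equation}
\end{lemma}

The oscillation condition holds in our situation. Indeed,
$|\nabla G|\le C/\dist$, and $e^v$ is locally bounded off $S$, so $\nabla_yv$ is
locally bounded off $S$. We note three consequences of \eqref{li}, with
distances measured in $y$. The barycenter of $\mu|_B$ is within $C\sqrt\e$ of
$y_t$. The second moment of $\mu|_B$ about any point is at least
$c\,\e|\log\e|$. The second and third absolute moments about $y_t$, or about the
barycenter, are at most $C\e|\log\e|$ and $C\e$ respectively.

Consider a point of $\Sigma\setminus\{p\}$. On any fixed circle in the
$y$-plane, the mean of $u-\log T$ is at most $C\log t$, while
$h_t\le e^{-ct}$. So the mean of $v$ is at most $\log T-ct$, which tends to
$-\infty$. Thus the second case of Lemma~\ref{blow} occurs.

Let $B_1,\dots,B_N$ (where $N\ge0$) be discs of a small fixed $y$-radius around
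all the blow-up points obtained at the points of $\Sigma\setminus\{p\}$. We
choose them so that the doubled discs $2B_j$ have disjoint closures. The scales
in \eqref{li} satisfy
\begin{equation}\label{ej}
\e_j\le Te^{-ct},\qquad 1\le j\le N,
\end{equation}
because $e^v\asymp\e_j$ on $\partial B_j$. Let $B_0=\{|z|<t^{-1/4}\}$ be
centered at $p$, and put
$$W=M\setminus\bigcup_{j=0}^NB_j,\qquad n_j=\mu(B_j).$$

\begin{lemma}\label{rest}
The mass $\mu(W)$ is negligible.
\end{lemma}

Proof: Let $\mu'$ be the restriction of $\mu$ to $\bigcup_{j=0}^N\frac12B_j$,
and let $\mu''=\mu-\mu'$. By \eqref{tight} and Lemma~\ref{blow},
$\mu''(M)\to0$. Jensen's inequality then gives
$\int_M\exp(\int G\,d\mu'')\le C$. On $W$ we have $\int G\,d\mu'\le C\log t$ and
$h_t\le Ce^{-\sqrt t}$. Hence $\mu(W)\le Tt^Ce^{-\sqrt t}$.
\qed

We next localize \eqref{poh}. Fix $B=B_j$ with $0\le j\le N$, and write $n=n_j$.
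Let $a$ be the barycenter of $\mu|_B$ in the coordinate $z$, and put
$$\zeta=z-a,\qquad I_k=\int_B|\zeta|^kd\mu,\qquad X=b+\zeta+\alpha\zeta^3,$$
where $b,\alpha\in\C$, $|b|\le1$ and $|\alpha|\le Ct$. We apply \eqref{poh} to
$X$ multiplied by a cutoff function which equals $1$ on $B$ and is supported in
$2B$. This field has $C^1$ norm at most $t^C$, so all the terms involving
$\mu|_W$ are negligible. We have
$$\operatorname{div}_0X=2+6\re(\alpha\zeta^2),\qquad
\frac{X(z)-X(z')}{z-z'}=1+\alpha(\zeta^2+\zeta\zeta'+\zeta'^2).$$
Since $\int_B\zeta\,d\mu=0$, we obtain
\begin{equation}\label{locpoh}
2n(n-1)=(6-4n)\int_B\re(\alpha\zeta^2)\,d\mu
+\int_BX\cdot\nabla_0(F-\Psi)\,d\mu+\NN,
\end{equation}
where
$$F=\log\hat h+\int_BH(\cdot,z')\,d\mu(z')
+\sum_{i\ne j}\int_{B_i}G(\cdot,x')\,d\mu(x').$$
By \eqref{loc},
\begin{equation}\label{lapF}
\Delta_0F=e^{2\sigma}\big(\Delta\log h-2K+8\pi m-8\pi\mu(W)\big)
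\quad\mbox{on }B .
\end{equation}

The cubic term in $X$ serves to remove the trace-free part of a Hessian.
Suppose that $n\to1$, and let $\phi$ be a function whose gradient is bounded in
$C^2(B)$. There is a bounded $\alpha$ such that, for all $\zeta$,
$$(6-4n)\re(\alpha\zeta^2)+\nabla_0^2\phi(a)(\zeta,\zeta)
=\tfrac12\Delta_0\phi(a)|\zeta|^2 .$$
With this choice, Taylor's formula at $a$ gives
\begin{multline}\label{taylor}
(6-4n)\int_B\re(\alpha\zeta^2)\,d\mu+\int_BX\cdot\nabla_0\phi\,d\mu\\
=\tfrac12\Delta_0\phi(a)I_2+n\,b\cdot\nabla_0\phi(a)+O(|b|I_2+I_3).
\end{multline}

\begin{lemma}\label{others}
For $1\le j\le N$ we have $\NN\le n_j-1\le C\e_j|\log\e_j|+\NN$.
\end{lemma}

Proof: Take $b=0$. The identity \eqref{locpoh} keeps its form in the coordinate
$y$, with $\alpha$ replaced by $\alpha/t$. In that coordinate, $\phi=F-\Psi$ has
gradient bounded in $C^2(B_j)$. By \eqref{lapF}, $\Delta_y\phi$ converges to the
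value of $-\Delta_0\psi$ at the critical point, which is positive. Since
$n_j\to1$, we may use \eqref{taylor} in the coordinate $y$. By \eqref{li},
$I_2\asymp\e_j|\log\e_j|$ and $I_3=O(\e_j)$. Finally, $\e_j$ is negligible by
\eqref{ej}.
\qed

From now on $B=B_0$. Here $F$ is bounded in $C^3(B_0)$ as a function of $z$, and
$\Psi=\eta(|y|^2)$ is convex. Put
$$Q=\int_{B_0\cap\{|y|>3\}}|y|^2\,d\mu .$$

\begin{lemma}\label{atp}
We have $n_0\to1$, $N=m-1$ and $Q\to0$. At $p$ there is exactly one blow-up
point, and it lies in $\{|y|\le1\}$. Its scale $\e$ satisfies
$Q\ge c\,\e\ge c'T/t$, and
\begin{equation}\label{defect}
1-n_0\le o\big(t^{-1}\e|\log\e|\big).
\end{equation}
\end{lemma}

Proof: The total mass is $m$, so
\begin{equation}\label{total}
m-N=n_0+\sum_{j=1}^N(n_j-1)+\mu(W).
\end{equation}
By \eqref{below} and Lemma~\ref{others}, the right side is at least
$cT/t+\NN>0$. Hence $n_0\to m-N\ge1$. Now \eqref{locpoh} with $X=z$ gives
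$$2n_0(n_0-1)+2\int_{B_0}|y|^2\eta'(|y|^2)\,d\mu\to0 .$$
Therefore $n_0\to1$, $N=m-1$, and the integral tends to zero. In particular
$Q\to0$, and the mass of $B_0\cap\{|y|>r\}$ tends to zero for every $r>1$. By
Lemma~\ref{blow} there is exactly one blow-up point, it lies in $\{|y|\le1\}$,
and \eqref{li} holds for $|y|\le4$.

On $\{3\le|y|\le4\}$ we have $e^v\asymp\e$, and also $e^v\ge cT/t$ by
\eqref{below}. So $Q\ge c\,\e\ge c'T/t$. It follows that $\NN=o(\e/t)$, and
\eqref{ej} gives $\e_j\le e^{-ct}\e$ with a smaller $c$. Now \eqref{defect}
follows from \eqref{total} and Lemmas~\ref{rest} and \ref{others}.
\qed

{\it Proof of Theorem \ref{Cthm}}: We use \eqref{locpoh} and \eqref{taylor} on
$B_0$, in the coordinate $z$, with $\phi=F$ and with $b=0$ or $b=a$. It remains
to estimate $I_3$ and the terms containing $\Psi$.

Put $\tilde a=\sqrt t\,a$. By \eqref{li} and Lemma~\ref{atp},
$|\tilde a-y_t|\le C(\sqrt\e+Q)\le C\sqrt Q$. Hence $|\tilde a|\le3/2$ for large
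$t$, and $\int_{\{|y|\le3\}}|y-\tilde a|^3d\mu\le CQ$. For $|y|\le3$ we have
$|\nabla_0\Psi|\le C\sqrt t$. In the rest of $B_0$ we have
$$|\zeta|^3(1+|\nabla_0\Psi|)\le Ct|z|^4\le Ct^{-1/2}|y|^2 .$$
Thus
\begin{equation}\label{cubic}
\int_{B_0}|\zeta|^3(1+|\nabla_0\Psi|)\,d\mu=O(t^{-1/2}Q).
\end{equation}

Next we show that
\begin{equation}\label{wall}
\int_{B_0}(b+\zeta)\cdot\nabla_0\Psi\,d\mu\ge\tfrac12Q .
\end{equation}
For $b=a$ the integrand is $2|y|^2\eta'(|y|^2)$, and the claim is clear. For
$b=0$ we may replace the integrand by
$\zeta\cdot(\nabla_0\Psi(z)-\nabla_0\Psi(a))$, which is nonnegative by
convexity. For $|y|>3$ it equals $2(y-\tilde a)\cdot(y-\theta\tilde a)$ with
$\theta=\eta'(|\tilde a|^2)\in[0,1]$. This is at least
$2(|y|-|\tilde a|)^2\ge\frac12|y|^2$, which proves \eqref{wall}.

We combine \eqref{locpoh}, \eqref{taylor}, \eqref{cubic} and \eqref{wall}, and
use $\NN=o(Q)$. For large $t$ we get
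\begin{equation}\label{final}
2n_0(1-n_0)\ge\tfrac14Q-\tfrac12\Delta_0F(a)I_2-n_0\,b\cdot\nabla_0F(a)
-C|b|I_2 .
\end{equation}

In case $(a)$ we take $b=0$. By \eqref{lapF}, $\Delta_0F(a)\le-c<0$. By
\eqref{li}, $I_2\ge ct^{-1}\e|\log\e|$. So \eqref{final} contradicts
\eqref{defect}.

In case $(b)$ we take $b=a$. Here $N=0$ and $1-n_0=\mu(W)=o(Q)$. Since
$\ell(p)=0$, \eqref{lapF} gives $\Delta_0F(a)\le C|a|$. Expanding
$\nabla_1H(a,\cdot)$ about $a$ and using \eqref{loc}, we find
$$\nabla_0F(a)=\tfrac12\nabla_0f(a)+O(I_2)+\NN .$$
The maximum is nondegenerate, so $a\cdot\nabla_0f(a)\le-c|a|^2$. Thus
\eqref{final} yields
$$o(Q)\ge\tfrac14Q+c|a|^2-C|a|I_2\ge\tfrac14Q-CI_2^2 .$$
But $I_2^2\le n_0I_4\le CI_3=o(Q)$ by \eqref{cubic}. This is again a
contradiction.
\qed

{\it Proof of Corollary \ref{cor}}: $(i)$ If $\ell(p)>0$, apply
Theorem~\ref{A}. If $\ell(p)\le0$, pass to a positive modification as in the
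proof of Theorem~\ref{B}, and apply Theorem~\ref{Cthm} with $m=1$. The resulting
function is again a modification of $h$.

$(ii)$ For $\rho<8\pi$, existence follows by minimization from \eqref{MT}. For
$\rho>8\pi$ outside $8\pi\mathbb N$, it is the theorem of Djadli [Dj]. For
$\rho=8\pi m$, apply Theorem~\ref{Cthm}$(a)$ to any positive $h$ with
$\Delta\log h(p)$ sufficiently negative. Adding $\log m$ to a solution of
\eqref{rho} would give a solution of the equation in that theorem.
\qed

\section{Examples on a flat torus}

Let $M$ be a flat torus of area one, with Euclidean coordinates $(x_1,x_2)$
centered at $p$. Then $A$ is constant and $\ell=\Delta\log h+8\pi$. In both
examples $h(p)=1$ and $h<1$ elsewhere, so that $Z=\{p\}$.

First let $\log h=-a(x_1^2+x_2^2)$ near $p$, with $a>0$. Then
$\ell(p)=8\pi-4a$. For $a<2\pi$ every such $h$ has a minimizer, by [DJLW] and
[SZ]. For each $a\ge2\pi$, Corollary~\ref{cor} gives a function $h$ of this
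form, which is positive by construction, for which \eqref{eq} has no solution.

Next fix $s>0$, and let
$$\log h=-4\pi x_1^2(1-x_2)-\phi(x_2),\qquad\phi(x_2)=\exp(-|x_2|^{-s}),$$
near $p$. Then
$$\ell=8\pi x_2-\phi''(x_2),\qquad f_*-f=8\pi x_1^2(1-x_2)+2\phi(x_2).$$
So $\ell(p)=0$, and \eqref{djlw} fails. For fixed $x_2$ the difference $f_*-f$
is smallest at $x_1=0$, and we find
$$\kappa(p)=\lim_{x_2\downarrow0}8\pi x_2^{1-s}=
\left\{\begin{array}{ll}
+\infty,&s>1,\\ 8\pi,&s=1,\\ 0,&s<1.
\end{array}\right.$$
As in the proof of Theorem~\ref{B}, we can make $D(p)$ as negative as we like by
decreasing $h$ away from $p$. Nevertheless, for $s>1$ the minimum of $J$ is
always attained. For $s=1$ it is attained whenever $D(p)>-2\pi^2$. For $s\le1$
some positive modification has no minimizer. All these functions have the same
Taylor series at $p$. So the optimal local condition cannot be expressed through
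the derivatives of $h$ at the maximum points.

\vspace{.2in}
\begin{center}
{\large\bf REFERENCES}
\end{center}
\footnotesize
\begin{description}

\item[{[BL]}] Bartolucci, D. and Lin, C.-S., Existence and uniqueness for mean
field equations on multiply connected domains at the critical parameter, Math.
Ann. 359 (2014), 1-44.

\item[{[BM]}] Brezis, H. and Merle, F., Uniform estimates and blow-up behavior
for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial
Differential Equations 16 (1991), 1223-1253.

\item[{[CCL]}] Chang, S.-Y. A., Chen, C.-C. and Lin, C.-S., Extremal functions
for a mean field equation in two dimension, in: Lectures on Partial Differential
Equations, International Press, 2003, 61-93.

\item[{[CG]}] Chang, S.-Y. A. and Gui, C., A sharp inequality on the
exponentiation of functions on the sphere, Comm. Pure Appl. Math. 76 (2023),
1303-1326.

\item[{[CY]}] Chang, S.-Y. A. and Yang, P., Prescribing Gaussian curvature on
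$S^2$, Acta Math. 159 (1987), 215-259.

\item[{[CL1]}] Chen, C.-C. and Lin, C.-S., Sharp estimates for solutions of
multi-bubbles in compact Riemann surfaces, Comm. Pure Appl. Math. 55 (2002),
728-771.

\item[{[CL2]}] Chen, C.-C. and Lin, C.-S., Topological degree for a mean field
equation on Riemann surfaces, Comm. Pure Appl. Math. 56 (2003), 1667-1727.

\item[{[CLW]}] Chen, C.-C., Lin, C.-S. and Wang, G., Concentration phenomena of
two-vortex solutions in a Chern-Simons model, Ann. Sc. Norm. Super. Pisa Cl.
Sci. (5) 3 (2004), 367-397.

\item[{[CLi]}] Chen, W. and Li, C., Prescribing Gaussian curvatures on surfaces
with conical singularities, J. Geom. Anal. 1 (1991), 359-372.

\item[{[CKL]}] Chen, Z., Kuo, T.-J. and Lin, C.-S., Non-existence of solutions
for a mean field equation on flat tori at critical parameter $16\pi$,
arXiv:1610.01787.

\item[{[DJLW]}] Ding, W., Jost, J., Li, J. and Wang, G., The differential
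equation $\Delta u=8\pi-8\pi he^u$ on a compact Riemann surface, Asian J. Math.
1 (1997), 230-248.

\item[{[Dj]}] Djadli, Z., Existence result for the mean field problem on Riemann
surfaces of all genuses, Commun. Contemp. Math. 10 (2008), 205-220.

\item[{[EF]}] Esposito, P. and Figueroa, P., Singular mean field equations on
compact Riemann surfaces, Nonlinear Anal. 111 (2014), 33-65.

\item[{[He]}] Hersch, J., Quatre propri\'et\'es isop\'erim\'etriques de
membranes sph\'eriques homog\`enes, C. R. Acad. Sci. Paris S\'er. A 270 (1970),
1645-1648.

\item[{[KW]}] Kazdan, J. and Warner, F., Curvature functions for compact
2-manifolds, Ann. of Math. 99 (1974), 14-47.

\item[{[LX]}] Li, M. and Xu, X., A flow approach to mean field equation, Calc.
Var. Partial Differential Equations 61 (2022), Paper No. 143.

\item[{[Li]}] Li, Y. Y., Harnack type inequality: the method of moving planes,
Comm. Math. Phys. 200 (1999), 421-444.

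\item[{[LW]}] Lin, C.-S. and Wang, C.-L., Elliptic functions, Green functions
and the mean field equations on tori, Ann. of Math. 172 (2010), 911-954.

\item[{[LY]}] Lin, C.-S. and Yan, S., A minimization problem associated with the
Chern-Simons model with double vortex points on a torus, Bull. Inst. Math. Acad.
Sin. (N.S.) 8 (2013), 491-503.

\item[{[O]}] Okikiolu, K., A negative mass theorem for surfaces of positive
genus, Comm. Math. Phys. 290 (2009), 1025-1031.

\item[{[SZ]}] Sun, L. and Zhu, J., Existence of Kazdan-Warner equation with
sign-changing prescribed function, arXiv:2012.12840.

\item[{[SZh]}] Sun, L. and Zhu, X., Existence of minimizers for critical
$SU(N+1)$ Toda systems with sign-changing prescribed functions,
arXiv:2612.48248.

\item[{[YZ]}] Yang, Y. and Zhu, X., A remark on a result of Ding-Jost-Li-Wang,
Proc. Amer. Math. Soc. 145 (2017), 3953-3959.

\item[{[Z]}] Zhu, X., Another remark on a result of Ding-Jost-Li-Wang,
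arXiv:2212.09943.

\end{description}
\end{document}
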